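\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}

\newcommand\sgn{\operatorname{sgn}}
\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bf The abundance of minimal non-orientable matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\footnotesize \noindent{\it Abstract:} We show that the projective plane over the $q$-element field contains $2^{\Theta(q)}$ non-isomorphic minimal non-orientable matroids. One of them has at most $19$ elements, and every orientable set of at most $\kappa\sqrt q$ points lies in one of them, for an absolute constant $\kappa>0$. This strengthens the answer of Fl\'orez and Forge to a question of Ziegler. For each $r\ge3$ we also extend every simple orientable matroid of rank $r$ on $n$ elements to a minimal non-orientable matroid of the same rank, using $O(n^{1/(r-1)})$ new elements. This order is best possible.\par}

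\section{Introduction}

A matroid is \emph{minimal non-orientable} if it is not orientable although all its proper minors are. Bland and Las Vergnas \cite{BL} found an infinite family of increasing rank. No simple list can be expected even in rank three, where deciding orientability is NP-complete \cite{RG}. In that rank, minimality concerns only submatroids, that is, restrictions.

Let $\Pi_q$ be the projective plane over $\F_q$, where $q=p^t$. Ziegler \cite{Z} gave an infinite family of rank three with members in the planes $\Pi_p$, and asked for a minimal non-orientable submatroid of every $\Pi_q$ \cite[page 337]{OM}. Fl\'orez and Forge \cite{FF} answered with a matroid on $2m+2$ elements for each $m\ge3$. It embeds in $\Pi_q$ when $m=p$ or $m$ divides $q-1$, and for $m=q-1$ it embeds in no $\Pi_{p^k}$ with $k<t$. This gives $q^{o(1)}$ examples in $\Pi_q$, the smallest of which can be arbitrarily large. Hiraishi and Moriyama \cite{HM} found examples of rank three of every size at least seven, and raised the corresponding question for the other ranks.

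We prove that, for large $q$, the plane $\Pi_q$ contains at least $1.15^q$ non-isomorphic minimal non-orientable matroids that embed in no plane of order $p^k$ with $k<t$. Only the base of the exponential can be improved, since we also prove that a plane of order $q$ has $2^{O(q)}$ minimal non-orientable subsets. Moreover, every $\Pi_q$ contains an example with at most $19$ elements, and every orientable set of $n\le\kappa\sqrt q$ points of $\Pi_q$ lies in an example with $O(n)$ points. These results form Theorem~\ref{plane}.

When no ambient plane is imposed, we obtain a complete statement in every rank $r\ge3$. The proper submatroids of minimal non-orientable matroids of rank $r$ are exactly the simple orientable matroids of rank at most $r$. If such a matroid has $n$ elements, then $O(n^{1/(r-1)})$ new elements suffice, and $n^{1/(r-1)}$ may be necessary (Theorem~\ref{universal}). In the last section we answer the question of Hiraishi and Moriyama.

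Mayhew, Newman and Whittle \cite{MNW} proved that every real-representable matroid is a minor of an excluded minor for real representability. Mat\'u\v s \cite{Ma} and Campbell and Geelen \cite{CG} extended their result. Those constructions raise the rank, whereas ours keeps it. Our use of chains of perspectivities is in the spirit of \cite{RG}. The upper bound in Theorem~\ref{plane} is a container argument, a method used in \cite{BR} to count arcs, which are particular orientable sets.

\section{Monotonicity in pseudoline arrangements}

By the Folkman--Lawrence theorem, a simple matroid of rank three is orientable exactly when a pseudoline arrangement represents it. Elements become pseudolines, and lines (flats of rank two) become vertices. We refer to \cite{OM} for this theorem, for wiring diagrams, for Levi's enlargement lemma, and for the fact that placing a new element freely on a flat preserves orientability.

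Let $M$ be a simple matroid of rank three with two disjoint lines $A$ and $B$. For $a\in A$, $b\in B$ and $c\notin A\cup B$, write $f_c(a)=b$ if $\{a,b,c\}$ is collinear. Thus $f_c$ is a partial bijection from $A$ to $B$. The first lemma is essentially \cite[Lemmas 1 and 2]{FF}.

\begin{lem}\label{mono}
If $M$ is orientable, then $A$ and $B$ have linear orders for which every $f_c$ is monotone, that is, increasing or decreasing.
\end{lem}

\begin{proof}
Represent $M$ by pseudolines. By Levi's lemma and a local perturbation, add a pseudoline through the vertices $A$ and $B$ and through no other vertex. Send it to infinity. After a homeomorphism, $A$ consists of vertical lines and $B$ of horizontal lines. Any other pseudoline crosses each of these once. So it meets each of the two families in its natural order or in the reverse order.
\end{proof}

Suppose next that $A=\{a_s:s\in S\}$ and $B=\{b_s:s\in S\}$, that $C$ is a line disjoint from both, and that some $c_0\in C$ satisfies $f_{c_0}(a_s)=b_s$ for all $s$. For $c\in C\setminus c_0$, call $(s,s')$ a \emph{$c$-arc} if $f_c(a_s)=b_{s'}$. Say that $c'$ \emph{doubles} $c$ if there are $c$-arcs $(s,s')$ and $(s',s'')$ such that $(s,s'')$ is a $c'$-arc.

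\begin{lem}\label{cycle}
Suppose that $c'$ doubles $c$ and that there is a directed cycle made of $c$-arcs and $c'$-arcs. If the cycle has an odd number of $c$-arcs, or if $c$ itself doubles some element, then $M$ is not orientable.
\end{lem}

\begin{proof}
Suppose that $M$ is orientable. In the preceding picture we may take $a_s$, $b_s$, $c_0$ to be the lines $x=x_s$, $y=x_s$, $y=x$, with the vertex $C$ at the origin. Give the arc $(s,s')$ the ratio $x_{s'}/x_s$. Follow a pseudoline of $C\setminus c_0$ from left to right. If it meets the horizontals from top to bottom, all its ratios are negative. Otherwise they are positive, and since it crosses $c_0$ only at the origin, they all lie in $(0,1)$ or all lie in $(1,\infty)$.

An element that doubles another therefore has positive ratios. The ratios along the cycle have product $1$, so under either hypothesis $c$ has positive ratios. Then the ratios of $c$ and $c'$ lie on the same side of $1$, which is a contradiction.
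\end{proof}

The converse of Lemma~\ref{mono} holds for the following matroids. Partition two disjoint sets $A$ and $B$, each of size at least three, into \emph{blocks}. Take a set of further elements, called \emph{links}. Each link $c$ joins a block of $A$ to a block of $B$ by a partial bijection $f_c$, and no two links join the same two blocks. Let $N$ be a simple matroid of rank at most three on a set of links no two of which share a block. The \emph{network matroid} of these data is the simple matroid of rank three whose non-trivial lines are $A$, $B$, the sets $\{a,f_c(a),c\}$, and the non-trivial lines of $N$.

\begin{lem}\label{network}
Let $N$ be orientable. The network matroid is orientable if and only if the blocks have linear orders for which every $f_c$ is monotone.
\end{lem}

\begin{proof}
Necessity follows from Lemma~\ref{mono}. For sufficiency, reverse some blocks so that $f_e$ is increasing for all $e\in N$. Prolong the wires of a wiring diagram of $N$ along straight lines of distinct slopes, then flatten and shear the picture. This represents $N$ by graphs of piecewise linear functions with all slopes in $(1,2)$.

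Choose a generic point on each $e\in N$, and draw the two blocks of $e$ as the vertical and the horizontal through that point. Draw the remaining blocks as generic verticals and horizontals. Draw each remaining link $c$ as a straight line through the crossing of its blocks. Its slope is generic, greater than $2$ if $f_c$ is increasing and negative otherwise. We have a pseudoline arrangement in which the only affine points on three or more curves are those of $N$ and one for each link.

Surround the point of each link $c$ by a small rectangle that has $c$ as a diagonal. Replace every block by a very thin bundle of parallels, in the order of the block. Inside the rectangle of $c$, redraw $c$ as a monotone curve whose grid points are exactly the points $a\cap f_c(a)$. The result represents the network matroid.
\end{proof}

The last lemma of this section will be used for counting. It combines a same-type argument, in the sense of \cite{BV}, with an argument of Beck \cite{Be}. We need the Szemer\'edi--Trotter theorem for pseudolines (see \cite{Sz}): among $n$ pseudolines, the number of vertices lying on at least $k\ge2$ of them is $O(n^2/k^3+n/k)$.

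\begin{lem}\label{split}
There is $\varepsilon>0$ such that every simple orientable matroid of rank at most three on $n\ge2$ elements has one of the following:

(a) a line with at least $\varepsilon n$ elements;

(b) disjoint sets $U,V,Y$ with $|Y|\ge\varepsilon n$, such that at least $\varepsilon n^2$ lines meet both $U$ and $V$, and no line meets all three sets.
\end{lem}

\begin{proof}
Let $\varepsilon$ be small and suppose that (a) fails. In particular $n>2/\varepsilon$. Take a wiring diagram whose vertices have distinct abscissae. Some vertical cut has between one third and two thirds of all pairs crossing on its left. Colour those pairs red and the others blue. Collinear triples are monochromatic. The union of a red pair and a blue pair always contains a non-monochromatic triple, so there are $\Omega(n^3)$ such triples.

The colour of a pair is determined by two linear orders of the wires, one at the far left and one at the cut. Divide each order into $T$ nearly equal intervals. Call the intersection of an interval of the first order with one of the second a \emph{cell}. Only $O(n^3/T)$ triples have two elements in a common interval. So, for a large absolute constant $T$, there are $\Omega(n^3)$ non-monochromatic triples using three intervals of each order. If $U,V,Y$ are the cells of such a triple, then all triples of $U\times V\times Y$ are non-monochromatic. By the pigeonhole principle we may choose these cells of size at least $\varepsilon_1n$ each, with $\varepsilon_1>0$ absolute.

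Summing the Szemer\'edi--Trotter bound dyadically, only $O(n^2/k+\varepsilon n^2)$ pairs lie on lines with at least $k$ elements. For a large constant $k$ and small $\varepsilon$, this is less than $\varepsilon_1^2n^2/2$. The remaining pairs of $U\times V$ span at least $\varepsilon_1^2n^2/(2k^2)\ge\varepsilon n^2$ lines.
\end{proof}

\section{Extension of orientable matroids}

Fix $r\ge3$ and put $d=r-1$. In this section implied constants depend on $r$.

Let $G$ be a matroid of rank $r$ represented by linear forms on $\R^r$, or equivalently by hyperplanes in real projective $d$-space. Its flats of ranks $r-1$ and $r-2$ are the \emph{vertices} and the \emph{lines of the arrangement}. Two vertices on a line of the arrangement are \emph{neighbours}. A vertex is \emph{simple} if it lies on exactly $d$ hyperplanes, and we then identify it with this set of hyperplanes. A \emph{sweep function} is a quotient $\phi=y_2/y_1$ of linear forms that is finite at all vertices and non-constant on all lines of the arrangement. An \emph{increasing path} is a sequence of successive neighbours along which $\phi$ increases.

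Let $N$ be a simple matroid of rank $r$ disjoint from $G$. For $e\in N$, let $V_e$ be a set of simple vertices, no two of them neighbours, and let the sets $V_e$ be pairwise disjoint. Define $M(N,G,V)$ by truncating $N\oplus G$ to rank $r$ and removing the sets $v\cup e$, for $v\in V_e$, from the list of bases. Every $r$-set that differs from a removed set by one exchange remains a basis. The exchange axiom follows at once, and the removed sets become circuit-hyperplanes.

\begin{lem}\label{glue}
If $N$ is orientable, it has a linear order, independent of $G$ and $V$, with the following property. Let $\phi$ be a sweep function, and let $I_e$, $e\in N$, be disjoint open intervals arranged in this order. Suppose that, for every $e$, we have $\phi(V_e)\subseteq I_e$ and no increasing path joins two vertices of $V_e$. Then $M(N,G,V)$ is orientable.
\end{lem}

\begin{proof}
Extend $N$ freely by $x_3,\dots,x_r$, and let $\nu$ be a chirotope of the extension. For a $k$-tuple $S$ in $N$ with $2\le k\le r$, put $\nu(S)=\nu(S,x_{k+1},\dots,x_r)$. This is non-zero exactly when $S$ is independent. For $k=2$ we get a uniform chirotope of rank two. So, after reorientation, $N$ has a linear order with $\nu(e,e')=+$ whenever $e<e'$. This is the required order.

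Complete $y_1,y_2$ by generic forms $y_3,\dots,y_r$. For a tuple $T$ in $G$ put
\[\psi(T)=\sgn\det(y_1,\dots,y_{r-|T|},T).\]
As $\phi$ is a sweep function, this is non-zero exactly when $T$ is independent. An independent $d$-tuple $T$ determines a vertex $v_T$. The forms $p(\theta)=y_2-\theta y_1$ satisfy, for tuples $T$ of the appropriate lengths,
\begin{equation}\label{real}
\begin{aligned}
\sgn\det(p(\theta),T)&=\sgn(\phi(v_T)-\theta)\,\psi(T),\\
\sgn\det(p(\theta),p(\theta'),T)&=\sgn(\theta'-\theta)\,\psi(T).
\end{aligned}
\end{equation}

Choose $\theta_e\in I_e$. Increasing paths partially order the vertices, and each $V_e$ is an antichain. By changing values of $\phi$ within the intervals $I_e$, we thus obtain a function $\phi'$ on the vertices that orders neighbours as $\phi$ does, and such that $\phi'(v)=\theta_e$ exactly when $v\in V_e$. For $S$ in $N$ and $T$ in $G$ with $|S|+|T|=r$, put
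\[
\chi(S,T)=\begin{cases}
\psi(T)&\text{if }S=\emptyset,\\
\sgn(\phi'(v_T)-\theta_e)\,\psi(T)&\text{if }S=(e),\\
\nu(S)\,\psi(T)&\text{if }|S|\ge2,
\end{cases}
\]
with value $0$ if $T$ is dependent. Extend $\chi$ to an alternating map. Its support is the set of bases of $M(N,G,V)$. By \cite[Theorem 3.6.2]{OM} it remains to check the three-term relations: the signs
\[\chi(\lambda,a,b)\chi(\lambda,c,f),\quad-\chi(\lambda,a,c)\chi(\lambda,b,f),\quad\chi(\lambda,a,f)\chi(\lambda,b,c)\]
must all vanish or include both $+$ and $-$. Write $\lambda=(S,T)$ and $k=|S|$, and let $i$ be the number of elements of $N$ among $a,b,c,f$.

(a) Let $k=0$, or $k=i=1$. The distinct vertices that occur are pairwise neighbours. So some increasing bijection of $\R$ takes their $\phi'$-values to their $\phi$-values. Apply it to the numbers $\theta_e$. By \eqref{real}, the six values of $\chi$ are then signs of determinants of one real configuration, and the relation holds.

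(b) Let $k=1$ and $i=0$, with $S=(e)$. The signs $\chi(e,\cdot)$ form a signature on the cocircuits of $G$. As in (a), on every contraction of rank two this signature defines an extension. By Las Vergnas's theorem \cite[Theorem 7.1.8]{OM}, such a signature defines an extension of $G$. Hence $\chi$ is a chirotope on $G\cup e$.

(c) Let $k\ge1$ and $i=2$, say $a,b\in N$. The last two products are opposite and equal $\mp\nu(S,a)\nu(S,b)\psi(T,c)\psi(T,f)$. If they vanish, one of these four tuples is dependent, and the first product vanishes too.

(d) In the remaining cases only the third line of the definition of $\chi$ occurs. For $i\ge3$ the relation is a multiple of a three-term relation of $\nu$, with $x_{k+2}$ replacing the element of $G$ if $i=3$. For $i\le1$ it is a multiple of a three-term relation of determinants, with $y_{k+1}$ replacing the element of $N$ if $i=1$.
\end{proof}

We now construct $G$. The aim is a long contradictory chain of perspectivities on few hyperplanes. The hyperplanes will be reused like the digits of a counter, and a parameter $s$ will select the place where the chain breaks.

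Put $P=4(d-1)$. Let $\tau$ be a positive multiple of $P$, and let $k$ be the least integer with $k^d>\tau/P$. If $0\le m<k^d$ has base-$k$ expansion $m=\sum_{l=1}^dm_lk^{l-1}$, put $\mu_l(m)=Pm_lk^{l-1}$. Let $s\in(-1,\tau+1)$ be at distance at least $1/4$ from $\Z$. On $\R^d$ take coordinates $\phi,\xi_2,\dots,\xi_d$, and put
\[\xi_1=s-\xi_2-\dots-\xi_d,\qquad \sigma_j=\sum_{l\ne1,j}\xi_l\quad(2\le j\le d).\]
The \emph{layer} $(j,\alpha,\gamma)$ is the pair of affine functions
\[X=\xi_1+\alpha(\phi-\beta\sigma_j)+\gamma,\qquad Y=s-\sigma_j-X.\]
We use the layers $(j,i\bmod 2,\gamma_{j,i})$ for $2\le j\le d$ and $0\le i\le3$, and two \emph{end layers} $(2,1,\gamma_-)$ and $(2,-1,\gamma_+)$. Here $\gamma_{j,0}=0$, so that $X=\xi_1$ and $Y=\xi_j$ when $i=0$. The other constants $\gamma$ are distinct positive integer powers of a number $\Gamma$. We choose $\beta$ and $\Gamma$ below, independently of $s$.

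Write each integer $t\in[0,\tau]$ as $t=Pm+4(j-2)+i$, with $2\le j\le d$ and $0\le i\le3$. Define integers $h_1,\dots,h_d$ as follows. Put $h_l=\mu_l(m+1)$ for $2\le l<j$, and $h_l=\mu_l(m)$ for $l>j$. Put $h_j=\mu_j(m)$ if $i$ is even, and $h_1=\mu_j(m)$ if $i$ is odd. Choose the remaining one of $h_1,h_j$ so that $\sum h_l=t$. With $X,Y$ taken from the layer $(j,i\bmod2,\gamma_{j,i})$, \emph{state $t$} consists of the hyperplanes
\begin{gather*}
w_1:X=h_1,\qquad w_j:Y=h_j,\qquad z:X=h_1+\tau+1,\\
w_l:\xi_l=h_l\quad(l\ne1,j).
\end{gather*}
Its \emph{triple} is $(w_1,w_j,z)$. The hyperplanes of $K=\{w_l:l\ne1,j\}$ meet in a plane (all of $\R^2$ when $r=3$). On this plane the triple cuts out the parallel lines
\begin{equation}\label{triple}
X=h_1,\qquad X=h_1+s-t,\qquad X=h_1+\tau+1 .
\end{equation}
When $i=0$, the same hyperplanes can be read in the layer $(j,0,0)$ for any $j$. The state then has a triple and a set $K$ for each $j$.

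Let $X_-$ and $X_+$ be the first functions of the end layers. The arrangement $G$ consists of the hyperplanes of all states, the hyperplane $o$ at infinity, and
\[u_l:X_-=l,\qquad u'_l:X_+=l\quad(l=1,2,3),\qquad g:X_-+X_+=4 .\]
A level set of a given function is included only once. Each $\mu_l$ takes $k$ values, and the remaining one of $h_1,h_j$ equals
\[Pm_1+4(j-2)+i-\sum_{2\le l<j}\big(\mu_l(m+1)-\mu_l(m)\big).\]
Each difference in the sum takes at most three values. Hence
\[|G|=O(k)=O(\tau^{1/d}).\]
The coefficients are polynomials in $s$. After discarding finitely many values of $s$, the matroid $G$ does not depend on $s$.

For $0\le t<\tau$, \emph{step $t$} pairs the triples of states $t$ and $t+1$, both read with the index $j$ of $t$. These two states have the same set $K$. Step $-1$ pairs $(u_1,u_2,u_3)$ with the triple of state $0$, and step $\tau$ pairs the triple of state $\tau$ with $(u'_2,u'_1,u'_3)$. In these two steps $j=2$, and $K$ is that of the state. Let $V_t$ consist of the three points where corresponding members of the two triples of step $t$ meet on the plane of $K$.

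\begin{lem}\label{break}
For suitable $\beta$ and $\Gamma$, each $V_t$ consists of simple vertices, no two of them neighbours. Moreover, there are disjoint open intervals $I_{-1},\dots,I_\tau$ with the following property. For every step $t_0$ there are a value of $s$ and a sweep function that maps each $V_t$ into $I_t$, and for which no increasing path joins two vertices of $V_t$ when $t\ne t_0$.
\end{lem}

\begin{proof}
Every step involves a layer $(j,0,\gamma)$, with functions $X,Y$, and a layer $(j,\alpha,\gamma')$, with $\alpha=\pm1$ and functions $X',Y'$. The functions $X$, $X'$ and $\xi_l$ $(l\ne1,j)$ are affine coordinates on $\R^d$, and
\begin{equation}\label{phi}
\phi=\alpha(X'-X)+\beta\sigma_j+\alpha(\gamma-\gamma').
\end{equation}
On the plane of $K$, the members of $G$ defined by $X$ or $Y$ and those defined by $X'$ or $Y'$ cut out two families of parallel lines. These lines are distinct because $s\notin\Z$. Call their crossings the \emph{grid} of the step. Choose $R\ge1$ such that, for every step and every $s$, the above coordinates of all grid points have absolute value less than $R$. This choice does not involve $\beta$ or $\Gamma$. Put $\beta=30R$.

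Let $\Omega$ be the box where these coordinates have absolute value at most $6R$. On $\Omega$, up to errors bounded independently of $\Gamma$, we have
\[\xi_1=-\gamma,\qquad\xi_j=\gamma,\qquad\phi=\alpha(\gamma-\gamma'),\qquad\xi_l=0\quad(l\ne1,j).\]
Any hyperplane whose equation contains a power of $\Gamma$ other than $\gamma,\gamma'$ therefore misses $\Omega$ when $\Gamma$ is large. This includes $g$. If $\gamma\ne0$, the members of $G$ defined by $\xi_1$ or $\xi_j$ also miss $\Omega$. So all hyperplanes meeting $\Omega$ are integer level sets of $X,Y,X',Y'$ or $\xi_l$ $(l\ne1,j)$. In particular the grid points are simple vertices. Two vertices of $V_t$ have only $K$ in common, so they are not neighbours.

We next choose the intervals. By \eqref{phi}, the values of $\phi$ on a grid lie in an open interval of length $4R$ independent of $s$. Take this interval as $I_t$ for $t=-1$ and $t=\tau$. For the other steps, \eqref{triple} shows that $\phi$ has the same value at the first and third vertices of $V_t$, that this value is independent of $s$, and that the value at the second vertex differs from it by $1$. Let $I_t$ be the open interval of radius $2$ about the first value.

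For large $\Gamma$, the last term of \eqref{phi} separates the intervals of steps with different pairs of layers. Two steps with the same pair have the same $j$ and $i$. If $\sigma_j$ takes different values on their planes, the term $\beta\sigma_j$ separates the intervals. Otherwise their centres are, up to a common additive constant, values of
\[-Pm+\mu_j(m)+\mu_j(m^*),\]
where $m^*=m$ for $i\le2$ and $m^*=m+1$ for $i=3$. This multiple of $P$ determines $m$. Indeed, after division by $-P$, its residue modulo $k^j$ gives $m_1,\dots,m_{j-1}$ and the $j$th digit of $m^*$. These give $m_j$, and then $m$. The centres thus differ by at least $P\ge4$, and all the intervals are disjoint.

Now start at a grid point and follow a line of the arrangement, as long as $\phi$ changes by at most $5R$. If the line lies in the plane of $K$, we stay in $\Omega$, and the only vertices we meet are grid points. Otherwise exactly one $\xi_l$ with $l\ne1,j$ varies, say by $\eta$. Each of $X,Y,X',Y'$ then changes by $0$ or $-\eta$, and \eqref{phi} gives $(\beta-1)|\eta|\le5R$. So $|\eta|<1/4$. At the starting point all these functions have values in $\Z\cup(s+\Z)$, so we meet no new hyperplane.

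Consequently, at a neighbour outside the grid, $\phi$ either has a pole or differs from its initial value by more than $5R$. Perturb the numerator and denominator of $\phi$ slightly and generically. We get a sweep function that still maps $V_t$ into $I_t$. An increasing path between two vertices of $V_t$ has all its values in $I_t$, so it stays in the grid. Along it, $\alpha X'$ weakly increases and $\alpha X$ weakly decreases. Hence there is no such path when $X$ and $X'$ order the two triples in the same way. By \eqref{triple}, they do so unless $t<s<t+1$, and this holds for the two end steps as well. It remains to choose $s\in(t_0,t_0+1)$.
\end{proof}

\begin{lem}\label{chain}
Let $N$ be a simple matroid of rank $r$ on $\{e_{-1},\dots,e_\tau\}$, and put $V_{e_t}=V_t$. Then $M=M(N,G,V)$ is not orientable.
\end{lem}

\begin{proof}
Suppose that $M$ is oriented. If a triple and $o$ form a four-point line in a minor of $M$, exactly one member of the triple, together with $o$, separates the other two. Call it the \emph{middle} of the triple.

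In $M/K$, each triple of step $t$ forms a four-point line with $o$, and $e_t$ is on neither line. Contracting $e_t$ preserves both lines and makes corresponding members parallel. So the two middles occupy the same position.

Next consider a state with $i=0$. In the restriction to $\{o,z,w_1,\dots,w_d\}$, the set $\{o,w_1,z\}$ is both a circuit and a cocircuit. For every $j$, both signed sets survive the contraction of $K$. They determine the middle of $(w_1,w_j,z)$: the product of their signs is the same at two of $o,w_1,z$, and these two are separated by the third and $w_j$. So the position of the middle does not depend on $j$.

Following all the steps, $(u_1,u_2,u_3)$ and $(u'_2,u'_1,u'_3)$ have their middles in the same position. Each of these triples is collinear with $o$ in $M$ itself. Contracting $g$ shows that $(u_1,u_2,u_3)$ and $(u'_3,u'_2,u'_1)$ also have their middles in the same position. But $(u'_2,u'_1,u'_3)$ and $(u'_3,u'_2,u'_1)$ differ in every position.
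\end{proof}

\begin{thm}\label{universal}
Let $r\ge3$.

(i) Every simple orientable matroid of rank at most $r$ on $n\ge1$ elements is a submatroid of a minimal non-orientable matroid of rank $r$ with $n+O(n^{1/(r-1)})$ elements.

(ii) A minimal non-orientable matroid of rank $r$ with $n\ge3$ collinear points has at least $n+n^{1/(r-1)}$ elements.
\end{thm}

\begin{proof}[Proof of (i)]
Add $O(1)$ coloops and free elements to obtain a simple orientable matroid $N$ of rank $r$ and size $\tau+2$, where $\tau$ is a positive multiple of $P$. Name its elements $e_t$ so that the order of Lemma~\ref{glue} agrees with that of the intervals $I_t$. By Lemma~\ref{chain}, $M=M(N,G,V)$ is not orientable. Let $M_t$ be defined like $M$, with $V_t$ replaced by the empty set. By Lemmas~\ref{glue} and~\ref{break}, $M_t$ is orientable. Hence so is $M\setminus e_t=M_t\setminus e_t$.

If $x$ is in none of the three sets $v\cup e_t$ with $v\in V_t$, then $M/x=M_t/x$. Such a $t$ exists for every $x$. Indeed, a step with index $j$ and $i=1$ uses no member of $G$ defined by $\xi_1$ or $\xi_j$, and any element not defined by some $\xi_l$ is avoided by one of the two end steps. So every $M/x$ is orientable.

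Take a smallest non-orientable submatroid of $M$. It contains $N$, and all its single-element deletions and contractions are orientable.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $L$ be the set of $n$ collinear points, and let $k$ be the number of other elements. No $e\in L$ is freely placed on the line spanned by $L\setminus e$, since the matroid would then be orientable. So some independent set avoiding $e$ spans $e$ but not $L$. This set is disjoint from $L$, has at most $r-1$ elements, and spans no other point of $L$. Hence $n\le k^{r-1}$.
\end{proof}

\section{Minimal non-orientable matroids in a finite plane}

The plane $\Pi_q$ is self-dual, so in our constructions we represent elements by lines of $\Pi_q$. The sets $A$ and $B$ will consist of verticals and horizontals, and the other elements will be graphs of affine bijections of $\F_q$. We begin with an obstruction of bounded size.

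\begin{lem}\label{core}
For every $q\ge3$ there are a set $S\subseteq\F_q$ with $|S|\le7$ and at most four affine bijections such that no linear order of $S$ makes each of these maps $g$ monotone on $S\cap g^{-1}(S)$.
\end{lem}

\begin{proof}
The only monotone permutations of a finite chain are the identity and the reversal. So for $q=3,5$ we take $S=\F_q$ and the translation by $1$. For even $q$ we take an additive subgroup of order four and two of its non-zero translations.

Let $q\ge7$ be odd. The conic $X^2+Y^2+Z^2=0$ has $q+1$ points, at most six of them with a zero coordinate. Hence there are non-zero $x,y$ with $-x^2=1+y^2$. Call this value $\lambda$, and put
\[S=\{0,1,\lambda,x,-x,1+y,1-y\}.\]
The first two maps are $u\mapsto-u$ and $u\mapsto-xu$. If the first is monotone, then $0$ is between $x$ and $-x$. The second sends $(0,1,x)$ to $(0,-x,\lambda)$. If it is monotone, then $0$ separates $1$ from $x$ exactly when it separates $-x$ from $\lambda$. Together these force $0$ to be between $1$ and $\lambda$.

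For the other two maps, replace $x$ by $y$ and conjugate by $u\mapsto1-u$. They force $1$ to be between $0$ and $1+y^2=\lambda$, a contradiction.
\end{proof}

\begin{lem}\label{embed}
There is $\kappa>0$ such that every orientable submatroid $N$ of $\Pi_q$ with $1\le n=|N|\le\kappa\sqrt q$ lies in a non-orientable submatroid $M$ of $\Pi_q$ of size $O(n)$, with $M\setminus e$ orientable for every $e\in N$.
\end{lem}

\begin{proof}
Monotonicity can be tested on triples. So Lemma~\ref{core} gives a bounded family of pairs $(T,g)$, with $|T|=3$ and $T\cup g(T)\subseteq S$, such that no order of $S$ makes all the maps $g|T$ monotone. Take the family minimal.

We build a network with $S$ as a block of $A$. For each pair $(T,g)$, add a cycle of links that starts and ends at $S$. Its other blocks are new copies of $T$, alternately in $B$ and in $A$. Each link matches equal labels, except that the last matches $u\in T$ with $g(u)\in S$. The first cycle has length $6n+6$, and its links numbered $3,6,\dots,3n$ are the elements of $N$. The other cycles have length four. Let $M$ be the network matroid.

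Given an order of $S$, the links of a cycle can all be made monotone exactly when $g|T$ is monotone. A cycle with one link deleted imposes no condition. By Lemma~\ref{network} and the minimality of the family, $M$ is not orientable and each $M\setminus e$ with $e\in N$ is orientable.

To embed $M$, choose coordinates in which each $e\in N$ is the graph of an affine bijection, also denoted by $e$. Call two blocks joined by an element of $N$ a \emph{double unit}, and each other block a \emph{single unit}. The links outside $N$ form a graph on the units. It has bounded degree and girth at least four, and no two double units are adjacent.

Give each block $V$ a uniformly random affine bijection $\rho_V$, independently for different units, subject to $\rho_W=e\rho_V$ when $e\in N$ joins $V\subseteq A$ to $W\subseteq B$. Represent the element of $V$ with label $u$ by $x=\rho_V(u)$ if $V\subseteq A$, and by $y=\rho_V(u)$ if $V\subseteq B$. Represent a link $c$ from $V$ to $W$ by the graph of $\rho_Wf_c\rho_V^{-1}$, with $f_c$ extended affinely. All required concurrences hold, and $N$ keeps its given position.

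The bad events are that two elements get the same line, or that an independent triple gets three distinct concurrent lines. Such a triple has at most one element in each of $A$ and $B$. We claim that each bad event has probability $O(1/q)$.

Suppose first that the event involves links outside $N$. They form a forest, which has at least two leaves. If some leaf unit contains no element of $A\cup B$ involved in the event, then the link at that leaf is uniform and independent of the other lines involved, and the claim follows. Otherwise the event concerns one link $c$ and elements $a\in A$, $b\in B$ from its two units. One of these units is single, so $a$ and $b$ lie in the blocks joined by $c$. The three lines are then concurrent only if $f_c(a)=b$, and the event is impossible.

Suppose now that all links involved belong to $N$. An event involving only elements of $N$ is impossible. Elements of $A\cup B$ from different units are uniform and independent, and elements of one block never coincide. The only case left is that of $e'\in N$ together with $a$ and $b$ from the double unit of some $e\in N$. Identifying $a$ and $b$ with their labels, concurrence means $e'\rho_V(a)=e\rho_V(b)$. If $e'=e$, this holds only for a required triple. If $e'\ne e$, it has probability at most $1/(q-1)$, whether or not the labels are equal. This proves the claim.

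Each unit influences $O(1)$ lines, so each bad event shares a unit with $O(n^2)$ others. By the Lov\'asz local lemma \cite{AS}, events of probability at most $\pi$, each independent of all but $D$ others, can be avoided simultaneously if $3\pi(D+1)\le1$. This applies when $\kappa$ is small.
\end{proof}

The next construction uses the multiplicative embedding of \cite{FF}, with a cycle whose steps have two different lengths.

\begin{lem}\label{many}
For large $q=p^t$, the plane $\Pi_q$ contains at least $1.15^q$ non-isomorphic minimal non-orientable matroids, none of which embeds in a projective plane of order at most $q/p$.
\end{lem}

\begin{proof}
Put $m=q-1$ and let $\omega$ generate $\F_q^*$. Let $\delta=1$ if $q$ is even and $\delta=2$ if $q$ is odd, and put $J=\{0,1,\delta,2\delta\}$. A \emph{route} is a sequence
\[4\delta=s_0<s_1<\dots<s_l=m\]
whose sequence of differences is a concatenation of pieces $(2\delta)$ and $(\delta,2\delta)$, with at least one piece of the second kind. Counting compositions into parts $2$ and $3$, there are $\Theta(\rho^{m/\delta})$ routes, where $\rho^3=\rho+1$ and $\rho>1.324>1.15^2$.

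Given a route, put $S=J\cup\{s_0,\dots,s_{l-1}\}\subseteq\Z_m$, and let $M$ consist of
\[a_s:x=\omega^s,\qquad b_s:y=\omega^s\quad(s\in S),\qquad c_j:y=\omega^jx\quad(j\in J).\]
The $c_j$-arcs are the pairs $(s,s+j)$ in $S$. The element $c_{2\delta}$ doubles $c_\delta$, and $0,2\delta,s_0,\dots,s_l$ is a directed cycle. If $q$ is even, then $m$ is odd and the cycle has an odd number of $c_1$-arcs. If $q$ is odd, then $c_\delta$ doubles $c_1$. By Lemma~\ref{cycle}, $M$ is not orientable. Let $M'$ be a minimal non-orientable submatroid.

Fix $i<l$ and put $j=s_{i+1}-s_i$. Arcs have length at most $2\delta$, and a gap of length $\delta$ in the route lies between two gaps of length $2\delta$. So the only arc passing over the gap from $s_i$ to $s_{i+1}$ is $(s_i,s_{i+1})$. Lift $S$ to the integer interval $[s_{i+1},s_{i+1}+m)$ and replace $\omega$ by the real number $2$. The resulting real arrangement has the same concurrences as $M$, except for $\{a_{s_i},b_{s_{i+1}},c_j\}$. If we then add $m$ to the exponent of $b_{s_{i+1}}$, the only missing concurrence is $\{a_{s_{i+1}},b_{s_{i+1}},c_0\}$. Deleting any element of either triple therefore makes $M$ orientable. Thus $M'$ contains $c_0,c_\delta,c_{2\delta}$ and all $a_{s_i},b_{s_{i+1}}$ with $0\le i<l$.

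Once $a_{s_0},c_0,c_\delta,c_{2\delta}$ are identified in the abstract matroid $M'$, the route can be read off. Indeed, $a_{s_i}$ is on a three-point line with exactly one of $c_\delta,c_{2\delta}$. This line gives $s_{i+1}$ and $b_{s_{i+1}}$, and then $c_0$ gives $a_{s_{i+1}}$. So each isomorphism class arises from $O(q^4)$ routes, and the count follows.

Finally, the pair $a_{s_i},b_{s_{i+1}}$ accounts for $(s_{i+1}-s_i)/\delta$ lines of $M'$ through $c_\delta$, and different pairs account for different lines. A plane containing $M'$ thus has order at least $m/\delta-5$. This exceeds $q/p$ for large $q$.
\end{proof}

\begin{lem}\label{few}
Every projective plane of order $q$ has $2^{O(q)}$ orientable sets of points.
\end{lem}

\begin{proof}
Given $L\ge1$ lines, let $d(x)$ be the number of them through the point $x$. Then $\sum d(x)=(q+1)L$ and $\sum d(x)^2=L^2+qL$. By the Cauchy--Schwarz inequality, the number of points on none of the lines is at most
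\begin{equation}\label{missed}
(q+1)^2-\frac{(q+1)^2L}{L+q}\le\frac{4q^3}{L}.
\end{equation}

Apply Lemma~\ref{split} to an orientable set $E$ of $n\ge6/\varepsilon$ points. In case (a) we have $\varepsilon n\le q+1$. In case (b), \eqref{missed} gives $\varepsilon n\le4q^3/(\varepsilon n^2)$. So $n=O(q)$ in both cases.

Put $m=\lceil\varepsilon n/2\rceil$. In case (a), remove $m$ points from the long line. They lie on a line determined by two remaining points. In case (b), remove $m$ points from $Y$. They lie in the complement of the lines joining $U$ to $V$. Either way, the removed points lie in a set of size $O(q^3/n^2)$. Given the remaining points, there are at most $2\cdot3^n$ possibilities for this set.

Let $F(n)$ be the number of orientable $n$-sets. Since $m\ge\varepsilon n/2$, we obtain, for an absolute constant $C$,
\[F(n)\le F(n-m)\cdot2\cdot3^n\binom{O(q^3/n^2)}{m}\le F(n-m)\Big(\frac{Cq}{n}\Big)^{3m}.\]
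If $C$ is large, the bound $F(n)\le\big((Cq)^n/n!\big)^3$ is trivial for $n<6/\varepsilon$. It follows for all $n$ by induction. Hence $\sum_nF(n)\le\exp(3Cq)$.
\end{proof}

\begin{thm}\label{plane}
There are absolute constants $\kappa,C>0$ such that the following hold for every prime power $q=p^t$.

(i) $\Pi_q$ contains a minimal non-orientable matroid with at most $19$ elements.

(ii) Every orientable set of $n$ points of $\Pi_q$, with $1\le n\le\kappa\sqrt q$, lies in a minimal non-orientable submatroid of $\Pi_q$ with at most $Cn$ elements.

(iii) If $q\ge C$, then $\Pi_q$ contains at least $1.15^q$ non-isomorphic minimal non-orientable matroids that embed in no projective plane of order $p^k$ with $k<t$.

(iv) Every projective plane of order $q$ has at most $C^q$ minimal non-orientable subsets.
\end{thm}

\begin{proof}
For $q=2$, the Fano plane proves (i). For $q\ge3$, take $S$ as in Lemma~\ref{core}. The lines $x=s$ and $y=s$ for $s\in S$, the line $y=x$, and the graphs of the maps in that lemma number at most $19$. By Lemma~\ref{mono} their matroid is not orientable, so it has a minimal non-orientable submatroid.

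For (ii), every non-orientable submatroid of the matroid $M$ of Lemma~\ref{embed} contains $N$. Part (iii) is Lemma~\ref{many}. Part (iv) follows from Lemma~\ref{few}, since a minimal non-orientable set is an orientable set with one point added.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{cycle} also supplies the examples needed for the question of Hiraishi and Moriyama. The segment-cosegment exchange \cite{OSV} along a coindependent set of $k$ collinear points keeps the size of a matroid and raises its rank by $k-2$. Baker, Lorscheid, Walsh and Zhang proved that it preserves the property of being minimal non-orientable (\cite[Corollary F]{BLWZ}, applied to the sign hyperfield).

\begin{thm}
There is a minimal non-orientable matroid of rank $r$ on $m$ elements if and only if $m\ge7$ and $3\le r\le m-3$.
\end{thm}

\begin{proof}
Outside this range all matroids are representable over $\R$. Within it, we may assume by duality that $r\le m/2$. It suffices to find an example of rank three and size $m$ with a coindependent set of $\lfloor m/2\rfloor-1$ collinear points. For even $m$ use \cite{FF}, and for $m=7$ use the Fano plane. For $m=9$, an example of rank three exists by \cite{HM}. It is neither uniform nor a union of two lines, so it has a coindependent triangle.

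Let $m=2n+3$ with $n\ge4$. In the setting of Lemma~\ref{cycle}, take $S=\{0,\dots,n-1\}$ and $C=\{c_0,c,c'\}$. Let the $c$-arcs be $(0,1),(1,2),(2,3)$. Let the $c'$-arcs be $(0,2)$ and those of the path $3,4,\dots,n-1,0$. By that lemma, the resulting matroid is not orientable.

For minimality, we give for each element a real arrangement that lacks only one required triple point, which involves that element. Unwanted triple points can be removed by locally bending a line. First take $c_0,c,c'$ to be $y=x$, $y=x+1$, $y=x+2$. Placing the pairs $a_s,b_s$ at $0,1,2,3,5,7,\dots,2n-5$ satisfies all conditions modulo $2n-3$. If we give up any one triple along the path $b_2,a_2,b_3,a_3,\dots,b_0,a_0$, these positions lift to the integers. This handles every element except $a_1$ and $b_1$.

For those two, take $c_0,c,c'$ to be $y=x$, $y=x+2-n$, $y=x+1$. Place $a_0,b_0$ at $0$, place $a_2,b_2$ at $1$, and place $a_s,b_s$ at $s-n$ for $s\ge3$. Finally place $a_1$ at $n-1$ and $b_1$ at $2-n$. Only $\{a_1,b_1,c_0\}$ is lost.
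\end{proof}

We do not know the best replacements for $19$ and $1.15$ in Theorem~\ref{plane}, nor whether $\sqrt q$ is the right order in part (ii). Some restriction on $n$ is necessary. For odd $q$, consider the orientable set formed by all verticals, all horizontals and the line at infinity. Add to it some graphs of affine bijections. If two of them, $g$ and $g'$, are such that $g^{-1}g'$ has order at least three, then Lemma~\ref{mono} gives a non-orientable submatroid avoiding the line at infinity. Otherwise, after a change of coordinates, the added lines are among $y=x$ and $y=-x$, and the matroid is representable over $\R$. So this set of $2q+1$ elements lies in no minimal non-orientable submatroid of $\Pi_q$.

\end{document}
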